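\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\K}{\mathcal K}
\newcommand{\Ls}{L_{\mathrm{sym}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Brunn--Minkowski inequalities for selfdecomposable laws]
{Sharp Brunn--Minkowski inequalities for symmetric selfdecomposable distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}


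\begin{abstract}
We solve the (B)-problem and the Gardner--Zvavitch problem for symmetric
selfdecomposable distributions on $\rd$, which in general are neither
log-concave nor Gaussian mixtures. Each of them satisfies the logarithmic
Brunn--Minkowski inequality on symmetric convex bodies. We determine its
best Brunn--Minkowski exponent $1/\kappa$ explicitly from the
L\'evy--Khintchine representation. The number $\kappa\le d$ need not be an
integer, and it is also the index of regular variation of the small ball
probabilities. Conversely, the (B)-property for the directional components
of a symmetric L\'evy process characterizes selfdecomposability.
\end{abstract}

\maketitle

\section{Introduction}

We write $\K^d$ for the family of compact convex sets $K=-K$ in $\rd$ with
nonempty interior, $h_K(u)=\max_{x\in K}\la x,u\ra$ for the support function
of $K$, and $B$ for the closed Euclidean unit ball. For $K,L\in\K^d$,
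$0<\theta<1$ and $p>0$, put
\begin{align*}
M_p(K,L;\theta)&=\big\{x\colon |\la x,u\ra|^p\le
 (1-\theta)h_K(u)^p+\theta h_L(u)^p \text{ for all } u\big\},\\
M_0(K,L;\theta)&=\big\{x\colon |\la x,u\ra|\le
 h_K(u)^{1-\theta}h_L(u)^{\theta} \text{ for all } u\big\}.
\end{align*}
Thus $M_1(K,L;\theta)=(1-\theta)K+\theta L$. A measure $\mu$ satisfies the
\emph{logarithmic Brunn--Minkowski inequality} if, for all such $K,L,\theta$,
\begin{equation}\label{logBM}
\mu(M_0(K,L;\theta))\ge\mu(K)^{1-\theta}\mu(L)^{\theta}.
\end{equation}
It then has the \emph{(B)-property}: the function $s\mapsto\mu(e^sK)$ is
log-concave on $\R$ for every $K\in\K^d$. The problem of Gardner and
Zvavitch \cite{GZ} concerns the inequality
\begin{equation}\label{GZ}
\mu((1-\theta)K+\theta L)^{1/q}\ge(1-\theta)\mu(K)^{1/q}+\theta\mu(L)^{1/q},
\qquad K,L\in\K^d,
\end{equation}
with $q=d$. The inequality gets stronger as $q$ decreases.

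Both questions were first asked for Gaussian measures. In that case the
(B)-property, conjectured by Banaszczyk (see \cite{Latala}), was proved by
Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}, and \eqref{GZ} with $q=d$
by Eskenazis and Moschidis \cite{EM}. For Lebesgue measure, \eqref{logBM} is
the conjecture of B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}, proved
recently in \cite{OpenAI}. Together with \cite{Saroglou,LMNZ}, this settles
both problems for symmetric log-concave measures.

Less is known without log-concavity. Cordero-Erausquin and Rotem \cite{CR}
treated the rotation invariant densities $e^{-w(|x|)}$ with $w(e^t)$
increasing and convex. Eskenazis, Nayar and Tkocz \cite{ENT} proved the
(B)-property for products of Gaussian scale mixtures in which the logarithm
of the scale has a log-concave density. This covers independent symmetric
$\alpha$-stable coordinates when $\alpha\le1$, but by a theorem of Simon
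\cite{Simon} the hypothesis fails when $1<\alpha<2$.

We answer both questions for the whole class $\Ls(\rd)$ of symmetric
selfdecomposable distributions. It contains the symmetric stable laws of
every index and every spectral measure, as well as the symmetric tempered
stable, Linnik, Student and Dickman laws. Theorem \ref{main} shows that
all its members satisfy \eqref{logBM}.

Theorem \ref{exponent} finds the least admissible $q$ in \eqref{GZ} for each
individual $\mu\in\Ls(\rd)$. It is
\[
\kappa(\mu)=\inf_W\big\{\dim W+\rho(\rd\setminus W)\big\},
\]
where $\rho$ is the L\'evy measure of the background driving process of $\mu$
and $W$ runs through the subspaces carrying the Gaussian part. Thus the
Gardner--Zvavitch inequality always holds, but an intensity of jumps can take
the place of the dimension. Theorem \ref{small} shows that $\mu(rK)$ is
regularly varying at $r=0$ with the same index. Behaviour of this kind on
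the line goes back to Sato and Yamazato \cite{SY}. Theorem \ref{converse} is
a converse to Theorem \ref{main}, and Corollary \ref{exit} is an application
to exit times.

The geometric input is the volume theorem of \cite{OpenAI}, which we use
without reproving it. To bring it to bear, we split the shot-noise series of
a selfdecomposable law into many series of small intensity and keep only the
first term of each. Such a term has a truncated power density. This density
is not log-concave, but it is the product of the indicator of an interval and
a log-linear mixture of such indicators. The device of integrating out
logarithmic scales by Pr\'ekopa's theorem is taken from \cite{ENT}, and the
passage from \eqref{logBM} to \eqref{GZ} follows \cite{LMNZ}. The optimality
of $\kappa(\mu)$ rests on a separate Fourier estimate.

In the last section we show that infinite divisibility and unimodality are
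not enough for any inequality \eqref{GZ}, and we state what is left open.

\section{Preliminaries}

A symmetric infinitely divisible distribution $\mu$ on $\rd$ has the
characteristic function
\[
\wh\mu(z)=\exp\Big\{-\frac12\la z,Az\ra
-\int_\rd(1-\cos\la z,x\ra)\,\nu(dx)\Big\},
\]
with a nonnegative-definite matrix $A$ and a symmetric L\'evy measure $\nu$.
Its convolution powers are denoted by $\mu^t$, and its image under
$x\mapsto rx$ by $D_r\mu$. It is \emph{selfdecomposable} if $D_r\mu$ is a
convolution factor of $\mu$ for every $0<r<1$. This holds if and only if
\begin{equation}\label{sd}
\nu(F)\ge\nu(e^uF)\qquad\text{for all $u>0$ and all Borel sets $F$},
\end{equation}
and also if and only if
\begin{equation}\label{rho}
\nu(F)=\int_0^\infty\rho(e^sF)\,ds
\end{equation}
for a L\'evy measure $\rho$ with $\int_{|v|>2}\log|v|\,\rho(dv)<\infty$. The
measure $\rho$ is unique, hence symmetric. It is the L\'evy measure of the
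L\'evy process $\{Z_s\}$ for which $\int_0^\infty e^{-s}dZ_s$ has law $\mu$.
(See Theorems 15.8 and 17.5 of \cite{Sato}.) Thus the members of $\Ls(\rd)$
are given by
\begin{equation}\label{cf}
\wh\mu(z)=\exp\Big\{-\frac12\la z,Az\ra-\int_\rd c(\la z,v\ra)\,\rho(dv)\Big\},
\qquad c(u)=\int_0^1\frac{1-\cos uy}{y}\,dy,
\end{equation}
and we write $\mu=\mu_{(A,\rho)}$. Convolution powers, products and linear
images of such laws are again symmetric and selfdecomposable. We set
\begin{equation}\label{kappa}
\kappa(\mu)=\inf\big\{\dim W+\rho(\rd\setminus W)\colon
W\text{ a linear subspace},\ A\rd\subset W\big\}.
\end{equation}
Clearly $0<\kappa(\mu)\le d$ unless $\mu=\delta_0$.

If $\mu$ is infinitely divisible with L\'evy measure $\nu$, then
$t^{-1}\int f\,d\mu^t\to\int f\,d\nu$ as $t\downarrow0$ for bounded continuous
$f$ vanishing near the origin (Corollary 8.9 of \cite{Sato}). Consequently,
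\begin{equation}\label{smalltime}
\lim_{t\downarrow0}\big(-t^{-1}\log\mu^t(K)\big)=\nu(\rd\setminus K)
\qquad\text{if $K\in\K^d$ and $\nu(\partial K)=0$}.
\end{equation}

We need two classical facts on log-concavity. Integrating a log-concave
function over some of its variables gives a log-concave function
\cite{Prekopa}. A log-concave probability measure has a log-concave density
on the affine hull of its support \cite{Borell}. We also need the following
result, which is Theorem 1.1 of \cite{OpenAI}; see also \cite{LSX}.

\begin{thm}\label{volume}
Lebesgue measure on $\R^n$ satisfies \eqref{logBM}, for every $n\ge1$.
\end{thm}

\begin{cor}\label{slabs}
Let $w_1,\dots,w_N$ span $\R^n$, repetitions being allowed, and let
\[
\Pi(h)=\{y\in\R^n\colon|\la w_i,y\ra|\le e^{h_i},\ 1\le i\le N\}.
\]
Then $h\mapsto\vol\Pi(h)$ is log-concave on $\R^N$.
\end{cor}

Indeed, the support function of $\Pi(h)$ at $w_i$ is at most $e^{h_i}$, so
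$M_0(\Pi(h),\Pi(h');\theta)$ is contained in $\Pi((1-\theta)h+\theta h')$.

\section{The results}

The first theorem gives \eqref{logBM} in a form in which independent summands
may also be rescaled separately.

\begin{thm}\label{main}
Let $X_1,\dots,X_m$ be independent with laws in $\Ls(\rd)$, and put
$S(t)=\sum_{k=1}^me^{t_k}X_k$ for $t\in\R^m$. Then, for all $t,t'\in\R^m$,
$K,L\in\K^d$ and $0<\theta<1$,
\begin{equation}\label{joint}
P\big(S((1-\theta)t+\theta t')\in M_0(K,L;\theta)\big)
\ge P(S(t)\in K)^{1-\theta}P(S(t')\in L)^{\theta}.
\end{equation}
In particular, every $\mu\in\Ls(\rd)$ satisfies the logarithmic
Brunn--Minkowski inequality and has the (B)-property.
\end{thm}

The next two theorems identify $\kappa(\mu)$ as the effective dimension of
$\mu$.

\begin{thm}\label{exponent}
Let $\mu\in\Ls(\rd)$, $\mu\ne\delta_0$, and let $p,q>0$. The inequality
\begin{equation}\label{Lp}
\mu(M_p(K,L;\theta))^{p/q}\ge(1-\theta)\mu(K)^{p/q}+\theta\mu(L)^{p/q}
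\end{equation}
holds for all $K,L\in\K^d$ and $0<\theta<1$ if and only if $q\ge\kappa(\mu)$.
In particular, \eqref{GZ} holds with $q=d$.
\end{thm}

\begin{thm}\label{small}
Let $\mu\in\Ls(\rd)$, $\mu\ne\delta_0$, and $K\in\K^d$. Then
$r^{-\kappa(\mu)}\mu(rK)$ is positive and nonincreasing in $r>0$, and
\[
\lim_{r\downarrow0}\frac{\mu(urK)}{\mu(rK)}=u^{\kappa(\mu)},\qquad u>0.
\]
\end{thm}

\begin{ex}\label{examples}
(i) Let $\mu$ be symmetric $\alpha$-stable, $0<\alpha<2$, and not carried by
a hyperplane. Then $\rho=\alpha\nu$ has infinite mass outside each proper
subspace. Hence $\kappa(\mu)=d$.

(ii) Let $\wh\mu(z)=(1+|z|^\alpha)^{-t}$ with $0<\alpha\le2$ and $t>0$.
Differentiating \eqref{cf} along rays gives
\[
\int_\rd(1-\cos\la z,v\ra)\,\rho(dv)=\alpha t\Big(1-\frac1{1+|z|^\alpha}\Big).
\]
So $\rho$ is rotation invariant with mass $\alpha t$, and
$\kappa(\mu)=\min(d,\alpha t)$.

(iii) Let $A=0$ and $\rho=\frac12\sum_{j=1}^n\lambda_j(\delta_{v_j}+\delta_{-v_j})$,
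so that $\mu$ is a linear image of independent symmetric Dickman variables.
Then
\[
\kappa(\mu)=\min_{J\subset\{1,\dots,n\}}
\Big(\operatorname{rank}\{v_j\colon j\in J\}+\sum_{j\notin J}\lambda_j\Big).
\]
\end{ex}

We turn to the converse. A \emph{double cone} is a Borel set
$C\subset\rd\setminus\{0\}$ such that $aC=C$ for all real $a\ne0$. For a
symmetric infinitely divisible $\mu$ with L\'evy measure $\nu$, let $\mu_C$ be
the symmetric infinitely divisible law with L\'evy measure $\nu|_C$ and no
Gaussian part. It corresponds to keeping the jumps whose directions lie
in $C$.

\begin{thm}\label{converse}
Let $\mu$ be symmetric and infinitely divisible on $\rd$, and let
$t_n\downarrow0$.

(i) The following are equivalent:
\begin{itemize}
\item[(a)] $\mu$ is selfdecomposable;
\item[(b)] $\mu_C^t$ satisfies \eqref{logBM} for all $t>0$ and all double
cones $C$;
\item[(c)] $s\mapsto\mu_C^{t_n}(e^sB)$ is log-concave for all $n$ and all
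double cones $C$.
\end{itemize}

(ii) Suppose that $\nu$ is rotation invariant, or that it is carried by
countably many lines through the origin (as it is when the coordinates are
independent). Then $\mu$ is selfdecomposable if and only if every $\mu^{t_n}$
satisfies \eqref{logBM}.
\end{thm}

Inequality \eqref{logBM} does not involve the dimension, and neither does the
bound $\kappa(\mu)\le\rho(\rd)$, valid when $A=0$. Both therefore pass to
path space.

\begin{cor}\label{exit}
Let $\{X_t\}$ be a L\'evy process whose law at time $1$ is
$\mu_{(A,\rho)}\in\Ls(\rd)$. For $K\in\K^d$ and $t>0$ put
\[
Q_t(K)=P(X_s\in K\text{ for all }s\le t),\qquad
\lambda(K)=\limsup_{t\to\infty}\big(-t^{-1}\log Q_t(K)\big).
\]

(i) For $K,L\in\K^d$, $0<\theta<1$ and $M=M_0(K,L;\theta)$,
\[
Q_t(M)\ge Q_t(K)^{1-\theta}Q_t(L)^\theta,\qquad
\lambda(M)\le(1-\theta)\lambda(K)+\theta\lambda(L).
\]

(ii) If $A=0$ and $0<m=\rho(\rd)<\infty$, then $Q_t^{1/(mt)}$ and
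$e^{-\lambda/m}$ are concave on $\K^d$ under Minkowski combinations.
\end{cor}

For Brownian motion, $\lambda(K)$ is the first Dirichlet eigenvalue, whose
convexity under Minkowski combinations is due to Brascamp and Lieb \cite{BL}.
By Example \ref{examples}(ii), part (ii) applies to the process with
generator $-\log(1+(-\Delta)^{\alpha/2})$, with $m=\alpha$ in every dimension.

\section{Proofs}

For $0<a<1$, let $Y_a$ denote a random variable with density
$\frac a2|y|^{a-1}$ on $[-1,1]$. It is distributed as $\pm e^{-\tau}$, where
$\tau$ is the first arrival time of a Poisson process with rate $a$. Given a
subspace $W$, we call a law \emph{elementary in $W$} if it is the law of a
finite sum $\sum_jY_{a_j}v_j$ with independent terms and $v_j\in W$.

\begin{lem}\label{approx}
If $A\rd\subset W$ and $\rho$ is carried by $W$, then $\mu_{(A,\rho)}$ is a
weak limit of laws that are elementary in $W$.
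\end{lem}

\begin{proof}
Let $\mathcal E$ be the weak closure of these laws. It is closed under
convolution. We have
\[
Ee^{iuY_a}=1-a\int_0^1(1-\cos uy)y^{a-1}dy=1-a\,c(u)+o(a),\qquad a\downarrow0.
\]
Adding $n$ independent copies of $Y_{\lambda/n}v$ and letting $n\to\infty$, we
see that $\exp\{-\lambda c(\la z,v\ra)\}$ is the characteristic function of a
member of $\mathcal E$ for all $\lambda>0$ and $v\in W$. Since
$4n^2c(u/n)\to u^2$, all centered Gaussian laws on $W$ lie in $\mathcal E$.

The restriction $\rho_n$ of $\rho$ to the compact set
$\{v\in W\colon1/n\le|v|\le n\}$ is a weak limit of finitely supported
measures on that set. Since $c$ is continuous,
$\mu_{(0,\rho_n)}\in\mathcal E$. Monotone convergence in \eqref{cf} gives
$\mu_{(0,\rho)}\in\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1.} Let $S(t)=\sum_{j=1}^ne^{t_j}Y_{a_j}v_j$, $t\in\R^n$, with
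independent terms, and fix $\xi_1,\dots,\xi_N\in\rd$. We claim that
\[
F(t,h)=P\big(|\la\xi_i,S(t)\ra|\le e^{h_i},\ 1\le i\le N\big)
\]
is log-concave on $\R^n\times\R^N$. For real $s$ and $y\ne0$, the density of
$e^sY_a$ at $y$ is
\[
\frac a2e^{-as}|y|^{a-1}\1_{\{|y|\le e^s\}}
=\frac{a(1-a)}2\int_\R e^{(a-1)u-as}\,\1_{\{|y|\le e^u\}}\1_{\{|y|\le e^s\}}\,du.
\]
Put $w_i=(\la\xi_i,v_j\ra)_{j\le n}\in\R^n$, and let $V(u,t,h)$ be the volume of
\[
\big\{y\in\R^n\colon|y_j|\le e^{u_j},\ |y_j|\le e^{t_j}\ (j\le n),\quad
|\la w_i,y\ra|\le e^{h_i}\ (i\le N)\big\}.
\]
By Tonelli's theorem,
\[
F(t,h)=\prod_{j=1}^n\frac{a_j(1-a_j)}2
\int_{\R^n}\exp\Big\{\sum_{j=1}^n\big((a_j-1)u_j-a_jt_j\big)\Big\}V(u,t,h)\,du.
\]
By Corollary \ref{slabs} the integrand is log-concave jointly in $(u,t,h)$,
and Pr\'ekopa's theorem proves the claim.

\emph{Step 2.} Let $\{\xi_i\}$ be dense in the unit sphere. Apply Step 1 to
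the points $(t,h)$ and $(t',h')$, where $e^{h_i}=h_K(\xi_i)$ and
$e^{h'_i}=h_L(\xi_i)$ for $i\le N$. We have $F(t,h)\ge P(S(t)\in K)$ and
$F(t',h')\ge P(S(t')\in L)$, while the sets
\[
\{x\colon|\la\xi_i,x\ra|\le h_K(\xi_i)^{1-\theta}h_L(\xi_i)^\theta,\ i\le N\}
\]
decrease to $M=M_0(K,L;\theta)$ as $N\to\infty$. This gives \eqref{joint} for
the sums in Step 1. Taking some of the $t_j$ equal, we obtain \eqref{joint}
whenever all $X_k$ have elementary laws.

\emph{Step 3.} In general, approximate the law of each $X_k$ by elementary
laws, using Lemma \ref{approx} with $W=\rd$. The corresponding sums $S_n(t)$
converge in law to $S(t)$ for each $t$. Let $b>1$. Since $K$ lies in the
interior of $bK$,
\[
\liminf_{n\to\infty}P(S_n(t)\in bK)\ge P(S(t)\in K),
\]
and similarly for $L$. The set $M_0(bK,bL;\theta)=bM$ is closed. Hence Step 2
and the portmanteau theorem give \eqref{joint} with $bM$ in place of $M$.
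Let $b\downarrow1$.
\end{proof}

The following two lemmas bound the effect of a dilation from the two sides.
The first combines Wolfe's theorem \cite{Wolfe} on the unimodality of
symmetric selfdecomposable laws with the addition of unimodality indices
under convolution, due to Olshen and Savage \cite{OS}. We include a proof.

\begin{lem}\label{lower}
Let $\mu\in\Ls(\rd)$ and $0<r\le1$. Then $\mu\ge r^{\kappa(\mu)}D_r\mu$ as
measures. In particular, for $K\in\K^d$,
\begin{equation}\label{dilate}
\mu(rK)\ge r^{\kappa(\mu)}\mu(K)\qquad\text{and}\qquad\mu(K)>0.
\end{equation}
\end{lem}

\begin{proof}
Let $\mu=\mu_{(A,\rho)}$, and let $W\supset A\rd$ be a subspace with
$m=\rho(\rd\setminus W)<\infty$. Write $\mu=\mu_1*\mu_2$, where
$\mu_1=\mu_{(A,\rho|_W)}$ and $\mu_2=\mu_{(0,\rho_2)}$ with
$\rho_2=\rho|_{\rd\setminus W}$.

By \eqref{rho}, $\mu_2=D_r\mu_2*\pi$, where $\pi$ is compound Poisson with
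L\'evy measure $\int_0^{\log(1/r)}\rho_2(e^s\,\cdot\,)\,ds$. This measure has
mass $m\log(1/r)$, so $\pi\ge r^m\delta_0$ and $\mu_2\ge r^mD_r\mu_2$.

Next let $\sigma$ be a symmetric log-concave law whose support spans a
$k$-dimensional subspace of $W$. Its density $g$ on that subspace is even and
log-concave, so $g(x)\ge g(x/r)$. This says that $\sigma\ge r^kD_r\sigma$,
whence $\sigma\ge r^{\dim W}D_r\sigma$. The last inequality is preserved by
mixtures and by weak limits. Each $Y_a$ has a symmetric unimodal density, so
its law is a mixture of uniform laws on symmetric intervals. An elementary
law is therefore a mixture of linear images of uniform laws on symmetric
boxes, and these images are symmetric and log-concave. By Lemma \ref{approx},
$\mu_1\ge r^{\dim W}D_r\mu_1$.

Convolving, we get $\mu\ge r^{\dim W+m}D_r\mu$, and it remains to optimize
over $W$. Evaluation at $rK$ gives the first part of \eqref{dilate}. The
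second follows from it, because $\mu(RK)>0$ for large $R$.
\end{proof}

\begin{lem}\label{upper}
Let $\mu\in\Ls(\rd)$ and $0<q<\kappa(\mu)$. There is $C<\infty$ such that
$\mu(rB)\le Cr^q$ for all $r>0$.
\end{lem}

\begin{proof}
\emph{Step 1: comparison with a Gaussian mixture.} Put
\[
c_*(u)=\int_0^1\frac{1-e^{-u^2y^2/2}}{y}\,dy.
\]
We claim that $c(u)\ge c_*(u/20)$. Both functions are even and increase on
$[0,\infty)$, and there $c_*(u)\le\min(u^2/4,\ 1/4+\log^+u)$. For
$0\le u\le1$ we have $c(u)\ge u^2/4-u^4/96\ge u^2/5$, which suffices. For
$1\le u\le10$ we have $c(u)\ge1/5>1/16\ge c_*(u/20)$. For $u\ge10$,
\[
c(u)\ge\int_1^u\frac{1-\cos y}{y}\,dy\ge\log u-2
\ge\frac14+\log\frac u{10}\ge c_*(u/20).
\]
This proves the claim. Let $\mu=\mu_{(A,\rho)}$ and define
\[
\psi(z)=\la z,Az\ra+\int_\rd\big(1-e^{-\la z,v\ra^2/2}\big)\rho(dv).
\]
The function $\psi$ is continuous, nonnegative and $O(1+|z|^2)$. By
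\eqref{cf} and the claim,
\[
\wh\mu(20z)\le\exp\Big\{-\frac12\la z,Az\ra-\int_\rd c_*(\la z,v\ra)\rho(dv)\Big\}
=\exp\Big\{-\int_{-\infty}^0\psi(e^uz)\,du\Big\}.
\]
Replacing $z$ by $e^\tau z$, where $\tau\ge0$, we obtain
\begin{equation}\label{compare}
0<\wh\mu(20e^\tau z)\le\varphi_\tau(z):=\exp\Big\{-\int_0^\tau\psi(e^uz)\,du\Big\}.
\end{equation}
Let $\{(u_j,v_j)\}$ be a Poisson point process on $(0,\tau)\times\rd$ with
intensity $du\,\rho(dv)$, and put
\[
\Sigma_\tau=(e^{2\tau}-1)A+\sum_je^{2u_j}v_jv_j^{\mathsf T}.
\]
The series converges a.s.\ since $\int(1\wedge|v|^2)\rho(dv)<\infty$. The
exponential formula for Poisson processes gives
\begin{equation}\label{mixture}
\varphi_\tau(z)=E\,e^{-\la z,\Sigma_\tau z\ra/2}.
\end{equation}

\emph{Step 2: a uniform bound for Gaussian laws.} Let $\mathcal S$ be the
compact set of symmetric matrices with $0\le S\le I$. For $\delta>0$ and
$S\in\mathcal S$, put
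\[
R_\delta(S)=\tr(I-S)+\frac{\tr(AS)}\delta
+\int_\rd\Big(1-\Big(1+\frac{\la v,Sv\ra}\delta\Big)^{-1/2}\Big)\rho(dv).
\]
The integrand is at most $1\wedge(|v|^2/\delta)$, so $R_\delta$ is continuous
on $\mathcal S$. As $\delta\downarrow0$, $R_\delta(S)$ increases. If
$\tr(AS)>0$, its limit is $\infty$. Otherwise $SA=0$, so the subspace
$W=\ker S$ contains $A\rd$, and the limit is
\[
\tr(I-S)+\rho(\rd\setminus W)\ge\dim W+\rho(\rd\setminus W)\ge\kappa(\mu)>q.
\]
The relatively open sets $\{R_\delta>q\}$ thus increase to $\mathcal S$. By
compactness we can fix $\delta>0$ such that $R_\delta>q$ on all of
$\mathcal S$.

Let $\Sigma$ be nonnegative-definite and
$S=\delta(\delta I+\Sigma)^{-1}\in\mathcal S$. The mean of
$d-\delta|z|^2+\psi(z)$ under the centered Gaussian law with covariance
$S/\delta$ is exactly $R_\delta(S)$. Hence
\begin{equation}\label{gauss}
\int_\rd\big(d-\delta|z|^2+\psi(z)-q\big)
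e^{-\delta|z|^2/2}e^{-\la z,\Sigma z\ra/2}\,dz\ge0.
\end{equation}

\emph{Step 3: a differential inequality.} Define
\begin{align*}
J(\tau)&=\int_\rd e^{-\delta|z|^2/2}\varphi_\tau(z)\,dz\\
&=\int_\rd\exp\Big\{-\tau d-\frac\delta2e^{-2\tau}|z|^2
-\int_{-\tau}^0\psi(e^uz)\,du\Big\}dz.
\end{align*}
The second integral may be differentiated under the integral sign, by the
growth bound on $\psi$. After changing variables back, we get
\[
J'(\tau)=-\int_\rd\big(d-\delta|z|^2+\psi(z)\big)
e^{-\delta|z|^2/2}\varphi_\tau(z)\,dz\le-qJ(\tau),
\]
where the inequality follows from \eqref{mixture}, \eqref{gauss} and Fubini's
theorem. Therefore $J(\tau)\le e^{-q\tau}J(0)$.

Finally, let $G$ be a standard Gaussian vector. For $r\le\sqrt\delta/20$,
define $\tau\ge0$ by $20e^\tau=\sqrt\delta/r$. By \eqref{compare},
\begin{align*}
e^{-1/2}\mu(rB)&\le\int_\rd e^{-|x|^2/(2r^2)}\mu(dx)=E\,\wh\mu(G/r)\\
&\le E\,\varphi_\tau(G/\sqrt\delta)=\frac{J(\tau)}{J(0)}
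\le\Big(\frac{20r}{\sqrt\delta}\Big)^q.
\end{align*}
For larger $r$ the resulting bound is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}]
Let $q\ge\kappa(\mu)$. The numbers $a=\mu(K)^{p/q}$ and $b=\mu(L)^{p/q}$ are
positive. Put
\[
\eta=\frac{\theta b}{(1-\theta)a+\theta b},\qquad
r^p=\Big(\frac{1-\theta}{1-\eta}\Big)^{1-\eta}\Big(\frac\theta\eta\Big)^\eta.
\]
The arithmetic--geometric mean inequality with weights $1-\eta$ and $\eta$
shows that $r\le1$ and that
\[
(1-\theta)h_K^p+\theta h_L^p\ge r^p\big(h_K^{1-\eta}h_L^\eta\big)^p.
\]
Thus $M_p(K,L;\theta)\supset rM_0(K,L;\eta)$. By \eqref{dilate} and Theorem
\ref{main},
\[
\mu(M_p(K,L;\theta))^{p/q}\ge r^p\mu(M_0(K,L;\eta))^{p/q}
\ge r^pa^{1-\eta}b^\eta=(1-\theta)a+\theta b.
\]

Conversely, assume \eqref{Lp}. Given $0<r<1$, take $K=B$, $L=\ep B$ and
$1-\theta=r^p$. Then $M_p(K,L;\theta)=(r^p+\theta\ep^p)^{1/p}B$. Dropping the
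last term of \eqref{Lp} and letting $\ep\downarrow0$, we get
$\mu(rB)\ge r^q\mu(B)$. If $q<\kappa(\mu)$, then for small $r$ this
contradicts Lemma \ref{upper}, applied with an exponent between $q$ and
$\kappa(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Positivity and monotonicity follow from \eqref{dilate}. The function
$g(s)=\log\mu(e^sK)$ is finite, and it is concave by Theorem \ref{main}.
Lemmas \ref{lower} and \ref{upper} give $g(s)/s\to\kappa(\mu)$ as
$s\to-\infty$. The right derivative of $g$ is monotone, so it has the same
limit at $-\infty$. Hence $g(s+\log u)-g(s)\to\kappa(\mu)\log u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
(i) Restriction to a cone preserves \eqref{sd}, so (a) implies (b) by Theorem
\ref{main}. Clearly (b) implies (c). Assume (c), fix $C$, and put
\[
N(s)=\nu(C\cap\{|x|>e^s\}).
\]
By \eqref{smalltime}, $N$ is a pointwise limit of convex functions outside a
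countable set. Being right-continuous, it is convex. Thus
\begin{equation}\label{increments}
N(s)-N(s')\ge N(s+u)-N(s'+u),\qquad s<s',\ u>0.
\end{equation}
Let $D$ be a Borel subset of the unit sphere with $D\cap(-D)=\emptyset$, and
take for $C$ the double cone generated by $D$. Since $\nu$ is symmetric,
\eqref{increments} says that $\nu(F)\ge\nu(e^uF)$ for the sector
\[
F=\{r\xi\colon e^s<r\le e^{s'},\ \xi\in D\}.
\]
Every Borel subset of the sphere is a disjoint union of two such sets $D$, so
the inequality holds for all sectors. The sectors form a semiring generating
the Borel sets of $\rd\setminus\{0\}$, and both measures are finite on it.
This proves \eqref{sd}.

(ii) Necessity follows from Theorem \ref{main}. Suppose that all $\mu^{t_n}$
satisfy \eqref{logBM}. As above, $N(s)=\nu(\{|x|>e^s\})$ satisfies
\eqref{increments}. If $\nu$ is rotation invariant, the measure of a sector
is $N(s)-N(s')$ times the normalized surface measure of $D$, and \eqref{sd}
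follows.

In the other case, fix a unit vector $v$ and consider the cylinders
\[
K_{s,\ep}=\{x\colon|\la x,v\ra|\le e^s,\ |x-\la x,v\ra v|\le\ep\}.
\]
We have $M_0(K_{s,\ep},K_{s',\ep};\theta)\subset K_{(1-\theta)s+\theta s',\ep}$.
Also $\nu(\partial K_{s,\ep})=0$ when $s$ and $\ep$ avoid certain countable
sets. By \eqref{smalltime} and right-continuity,
$N_\ep(s)=\nu(\rd\setminus K_{s,\ep})$ satisfies \eqref{increments} for all
but countably many $\ep$. As $\ep\downarrow0$,
\[
N_\ep(s)-N_\ep(s')\to\nu\big(\R v\cap\{e^s<|x|\le e^{s'}\}\big).
\]
By symmetry, the restriction of $\nu$ to $\R v$ therefore satisfies
\eqref{sd}. Summing over the lines that carry $\nu$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exit}]
Let $n=2^k$. The vector $(X_{t/n},X_{2t/n},\dots,X_t)$ is an invertible linear
image of the vector of increments, so its law $\sigma_n$ belongs to
$\Ls(\R^{nd})$. For $p=0$ and $p=1$, testing with vectors supported in a
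single block shows that the Cartesian powers satisfy
\[
M_p(K^n,L^n;\theta)\subset M_p(K,L;\theta)^n.
\]
The paths are right-continuous and $K$ is closed, so
$\sigma_n(K^n)\downarrow Q_t(K)$ as $k\to\infty$. Theorem \ref{main} now gives
the assertion on $Q_t$ in (i). In case (ii), $\sigma_n$ has no Gaussian part
and its background L\'evy measure has mass $n\cdot mt/n=mt$. Hence
$\kappa(\sigma_n)\le mt$, and Theorem \ref{exponent} with $p=1$ and $q=mt$
gives the concavity of $Q_t^{1/(mt)}$. The assertions on $\lambda$ follow by
letting $t\to\infty$; in (ii), note that
$e^{-\lambda/m}=\liminf_{t\to\infty}Q_t^{1/(mt)}$.
\end{proof}

\section{Final remarks}

Selfdecomposability cannot be replaced by infinite divisibility, even for
Gaussian mixtures with independent unimodal coordinates.

\begin{prop}
Let $\sigma$ be the compound Poisson law on $\R$ with rate $1$ and standard
normal jumps. Then $\mu=\sigma\otimes\sigma$ does not satisfy \eqref{GZ} for
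any $q>0$, and it does not have the (B)-property.
\end{prop}

\begin{proof}
We have $\sigma=e^{-1}\delta_0+g(x)dx$ with $g$ smooth, even and positive.
The set $K=\{(x,y)\colon|x-y|\le1,\ |x+y|\le5\}$ has area $10$ and meets each
axis in $[-1,1]$. With $u=e\,g(0)$, as $r\downarrow0$,
\begin{align*}
e^2\mu(rK)&=1+4ur+10u^2r^2+O(r^3),\\
\log\mu(rK)&=-2+4ur+2u^2r^2+O(r^3).
\end{align*}
So $\log\mu(rK)$ is not concave in $r$. It would be concave under \eqref{GZ},
and also under the (B)-property, since a nondecreasing concave function of
$\log r$ is concave in $r$.
\end{proof}

\begin{rem}
Two questions are not settled here. First, we do not know whether Theorem
\ref{converse}(ii) holds without a hypothesis on $\nu$. Second, symmetry is
essential in Step 1 of the proof of Theorem \ref{main}. The volume inequality
extends to convex bodies with centroid at the origin \cite{LSX}, but the
polytopes that would arise from a nonsymmetric law need not be centered. We
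do not know whether $s\mapsto\sup_x\mu(x+e^sK)$ is log-concave for every
selfdecomposable $\mu$ and every convex body $K$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Borell}
C.~Borell. Convex set functions in $d$-space.
\emph{Period. Math. Hungar.} \textbf{6} (1975), 111--136.

\bibitem{BLYZ}
K.J.~B\"or\"oczky, E.~Lutwak, D.~Yang, and G.~Zhang.
The log-Brunn--Minkowski inequality.
\emph{Adv. Math.} \textbf{231} (2012), 1974--1997.

\bibitem{BL}
H.J.~Brascamp and E.H.~Lieb. On extensions of the Brunn--Minkowski and
Pr\'ekopa--Leindler theorems, including inequalities for log concave
functions, and with an application to the diffusion equation.
\emph{J. Funct. Anal.} \textbf{22} (1976), 366--389.

\bibitem{CFM}
D.~Cordero-Erausquin, M.~Fradelizi, and B.~Maurey. The (B) conjecture for the
Gaussian measure of dilates of symmetric convex sets and related problems.
\emph{J. Funct. Anal.} \textbf{214} (2004), 410--427.

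\bibitem{CR}
D.~Cordero-Erausquin and L.~Rotem. Improved log-concavity for rotationally
invariant measures of symmetric convex sets.
\emph{Ann. Probab.} \textbf{51} (2023), 987--1003.

\bibitem{EM}
A.~Eskenazis and G.~Moschidis. The dimensional Brunn--Minkowski inequality in
Gauss space. \emph{J. Funct. Anal.} \textbf{280} (2021), 108914.

\bibitem{ENT}
A.~Eskenazis, P.~Nayar, and T.~Tkocz. Gaussian mixtures: entropy and geometric
inequalities. \emph{Ann. Probab.} \textbf{46} (2018), 2908--2945.

\bibitem{GZ}
R.J.~Gardner and A.~Zvavitch. Gaussian Brunn--Minkowski inequalities.
\emph{Trans. Amer. Math. Soc.} \textbf{362} (2010), 5333--5353.

\bibitem{Latala}
R.~Lata{\l}a. On some inequalities for Gaussian measures. In:
\emph{Proceedings of the International Congress of Mathematicians, Beijing},
Vol.~II, 813--822, 2002.

\bibitem{LSX}
Y.~Liu, Q.~Sun, and G.~Xiong. The centered logarithmic Brunn--Minkowski
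inequality. Preprint, arXiv:2610.10152, 2026.

\bibitem{LMNZ}
G.~Livshyts, A.~Marsiglietti, P.~Nayar, and A.~Zvavitch. On the
Brunn--Minkowski inequality for general measures with applications to new
isoperimetric-type inequalities.
\emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 8725--8742.

\bibitem{OS}
R.A.~Olshen and L.J.~Savage. A generalized unimodality.
\emph{J. Appl. Probab.} \textbf{7} (1970), 21--34.

\bibitem{OpenAI}
OpenAI. The logarithmic Brunn--Minkowski conjecture. Preprint,
September 23, 2026. \url{https://github.com/openai/math}.

\bibitem{Prekopa}
A.~Pr\'ekopa. On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)} \textbf{34} (1973), 335--343.

\bibitem{Saroglou}
C.~Saroglou. More on logarithmic sums of convex bodies.
\emph{Mathematika} \textbf{62} (2016), 818--841.

\bibitem{Sato}
K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions.}
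Cambridge University Press, Cambridge, 1999.

\bibitem{SY}
K.~Sato and M.~Yamazato. On distribution functions of class $L$.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{43} (1978), 273--308.

\bibitem{Simon}
T.~Simon. Multiplicative strong unimodality for positive stable laws.
\emph{Proc. Amer. Math. Soc.} \textbf{139} (2011), 2587--2595.

\bibitem{Wolfe}
S.J.~Wolfe. On the unimodality of multivariate symmetric distribution
functions of class $L$. \emph{J. Multivariate Anal.} \textbf{8} (1978),
141--145.

\end{thebibliography}
\end{document}
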